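\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\Eig}{\texttt{Eig}[$\pi$]}
\newcommand{\Expand}{\texttt{Expand}[$\pi$]}
\newcommand{\Count}{\texttt{Count}[$\pi$-linear]}
\newcommand{\Cycle}{\texttt{Cycle}$_4$[$\pi$]}
\newcommand{\Pair}{\texttt{Pair}[$\pi$]}
\newcommand{\Dev}{\texttt{Dev}[$\pi$]}
\newcommand{\DiscQ}{\texttt{Disc}[$\mathcal{Q}$]}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\title{Small Forcing Pairs for Linear Quasirandom Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

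\begin{document}
\maketitle

\begin{abstract}
For every partition $\pi$ of $k$ into $t\ge2$ parts, Lenz and Mubayi showed that the spectral gap of
a $k$-uniform hypergraph with respect to $\pi$ is forced by its edge density together with the count
of a ``four cycle'' having $2^t$ edges. We show that the counts of two $\pi$-linear hypergraphs with
only $t^{O(\log t\log\log t)}$ edges suffice, with no assumption on degrees or density. In
particular, weak quasirandomness of $k$-uniform hypergraphs is forced by two linear hypergraphs of
size quasipolynomial in $k$, whereas the hypergraph of Conlon, H\`an, Person, and Schacht has $2^k$
edges. The method also shrinks the test hypergraphs in Towsner's hierarchy of quasirandom
properties.
\end{abstract}

\section{Introduction}

The theory of quasirandom graphs, which goes back to Thomason~\cite{Thomason} and to Chung, Graham,
and Wilson~\cite{CGW}, shows that very little information is needed to certify that a dense graph
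looks random. The numbers of edges and of four cycles already force a uniform edge distribution, a
large spectral gap, and the expected number of copies of every fixed graph. This paper asks how large
the corresponding certificate has to be for $k$-uniform hypergraphs.

\subsection{Previous Results}

Hypergraphs have several inequivalent notions of quasirandomness. The strongest was characterized by
Chung and Graham~\cite{CG}. Weak quasirandomness asks only that all large vertex sets have the same
edge density. Kohayakawa, Nagle, R\"odl, and Schacht~\cite{KNRS} proved that it determines the count
of every \emph{linear} hypergraph, meaning one in which any two edges share at most one vertex. Conlon,
H\`an, Person, and Schacht~\cite{CHPS} proved the converse, using a linear hypergraph with $2^k$
edges in place of the four cycle. Lenz and Mubayi~\cite{LM1} then added a spectral property, based on
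the eigenvalues of Friedman and Wigderson~\cite{FW}, and extended the theory to all partitions of $k$.

To state their theorem, fix a partition $\pi=k_1+\dots+k_t$ of $k$ into $t\ge2$ positive parts. Let
$H$ be a $k$-uniform hypergraph on an $n$-element set $V$, where loops (edges that are multisets) are
allowed. Its \emph{adjacency function} $h:V^k\to\{0,1\}$ is the indicator of the tuples that form
edges. View $h$ as a $t$-linear form on $\R^{V^{k_1}}\times\dots\times\R^{V^{k_t}}$, and let
$\norm{\cdot}$ be the largest absolute value of such a form at Euclidean unit vectors. The eigenvalues
of $H$ with respect to $\pi$ are
\[
 \lambda_{1,\pi}(H)=\norm{h}\qquad\text{and}\qquad
 \lambda_{2,\pi}(H)=\Big\lVert h-\frac{k!\,|E(H)|}{n^k}\Big\rVert ,
\]
where the constant is subtracted from every entry.

A hypergraph $F$ is \emph{$\pi$-linear} if its edges can be ordered so that each edge splits into
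blocks of sizes $k_1,\dots,k_t$ and meets each earlier edge inside a single block. We write $v(F)$ and
$e(F)$ for its numbers of vertices and edges, and $N_F(H)$ for the number of edge-preserving
injections $V(F)\to V(H)$. The \emph{four cycle} $C_{\pi,4}$ is obtained from the $t$-dimensional
cube: each edge of the cube in direction $i$ becomes a block of $k_i$ vertices, and each corner becomes
the union of the $t$ blocks at that corner. Thus $e(C_{\pi,4})=2^t$.

\begin{thm}[Lenz--Mubayi \cite{LM1,LM2}]\label{thm:LM}
Let $0<p<1$, and let $H_n$ be $n$-vertex $k$-uniform hypergraphs with loops satisfying
$|E(H_n)|\ge p\binom nk+o(n^k)$. Then the following are equivalent.
\begin{itemize}
\item \Eig: $\lambda_{1,\pi}(H_n)=(p+o(1))n^{k/2}$ and $\lambda_{2,\pi}(H_n)=o(n^{k/2})$.
\item \Expand: for all families $S_i\subseteq\binom{V(H_n)}{k_i}$, the number of tuples in
$S_1\times\dots\times S_t$ whose union is an edge is $p\prod_i|S_i|+o(n^k)$.
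\item \Count: $N_F(H_n)=(p^{e(F)}+o(1))n^{v(F)}$ for every fixed $\pi$-linear $F$.
\item \Cycle: $N_F(H_n)\le(p^{e(F)}+o(1))n^{v(F)}$ for $F=C_{\pi,4}$.
\end{itemize}
\end{thm}

This was proved for coregular sequences in~\cite{LM1} and in general in~\cite{LM2}; both papers also
treat longer cycles. H\`an~\cite{Han} recently found a short proof that low discrepancy implies a
spectral gap, which covers directed hypergraphs too. Towsner~\cite{Towsner} replaced $\pi$ by an
arbitrary system $\cQ$ of subsets of $[k]=\{1,\dots,k\}$, and Aigner-Horev, Conlon, H\`an, Person, and
Schacht~\cite{ACHPS} gave combinatorial proofs of his main equivalences. There the test hypergraph has
$2^{|\cQ|}$ edges.

These test hypergraphs are exponentially large because they are built by doubling once for each part,
with one application of the Cauchy--Schwarz inequality each time. For forcing pairs of \emph{graphs}
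built from cliques, the number of doublings has been reduced by Reiher and Schacht~\cite{RS}, by Hubai,
Kr\'al', Parczyk, and Person~\cite{HKPP}, and by Li and Liu~\cite{LL}. For the hypergraph properties in
Theorem~\ref{thm:LM}, we know of no earlier certificate using only $\pi$-linear hypergraphs with fewer
than $2^t$ edges.

\subsection{Our Results}

We replace the pair consisting of an edge and $C_{\pi,4}$ by a pair of quasipolynomial size. For
$t\ge2$ put
\[
 M(t)=(4r)^{3r^2},\quad\text{where }r=\lceil\log_2t\rceil,\quad\text{so that}\quad
 M(t)=t^{O(\log t\log\log t)}.
\]

\begin{thm}[Main Result]\label{thm:main}
Let $\pi$ be a partition of $k$ into $t\ge2$ parts. There are $\pi$-linear $k$-uniform hypergraphs
$F_\pi$ and $D_\pi$, with $m\le M(t)$ and $2m$ edges respectively, such that the following holds. For
every $0<p<1$ and every sequence $H_n$ of $n$-vertex $k$-uniform hypergraphs with loops, \Eig,
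\Expand, and \Count{} are equivalent to each of the next two properties.
\begin{itemize}
\item \Pair: $N_{F_\pi}(H_n)\ge(p^m-o(1))n^{v(F_\pi)}$ and
$N_{D_\pi}(H_n)\le(p^{2m}+o(1))n^{v(D_\pi)}$.
\item \Dev: if $h_n$ is the adjacency function of $H_n$, then
\[
 \sum_{\varphi:V(D_\pi)\to V(H_n)}\ \prod_{e\in E(D_\pi)}\big(h_n(\varphi(e))-p\big)=o(n^{v(D_\pi)}).
\]
\end{itemize}
\end{thm}

There is also a version for set systems. Let $\cQ$ be a nonempty family of nonempty proper subsets of
$[k]$. A sequence $H_n$ satisfies \DiscQ{} if, uniformly over all functions $g_Q:V(H_n)^Q\to[-1,1]$,
\[
 \sum_{x\in V(H_n)^k}\big(h_n(x)-p\big)\prod_{Q\in\cQ}g_Q(x_Q)=o(n^k).
\]
This is the weighted discrepancy property of~\cite{ACHPS}. Call a hypergraph \emph{$\cQ$-partite} if it
is $k$-partite with classes numbered by $[k]$, and the classes in which any two distinct edges agree
all lie in one member of $\cQ$. Such hypergraphs are $\cQ$-simple in the sense of~\cite{ACHPS}.

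\begin{thm}\label{thm:Q}
Suppose that $\cQ$ can be partitioned into $s$ subfamilies, each consisting of at most $t$ pairwise
disjoint sets, where $t\ge2$. Then there is a $\cQ$-partite hypergraph $D_\cQ$ with at most $M(t)^s$
edges such that \DiscQ{} holds if and only if $N_F(H_n)=(p^{e(F)}+o(1))n^{v(F)}$ for every
subhypergraph $F$ of $D_\cQ$.
\end{thm}

\begin{remarks}\leavevmode
\begin{itemize}
\item For $\pi=1+\dots+1$, Theorem~\ref{thm:main} gives two linear hypergraphs with
$k^{O(\log k\log\log k)}$ edges that force weak quasirandomness. Section~\ref{sec:lower} shows that
$2k$ edges are necessary. We have not determined the true order of growth.

\item The hypergraph $D_\pi$ never has more edges than $C_{\pi,4}$, and it has fewer for every
$t\ge17$; see the end of Section~\ref{sec:networks}.

\item Let $\cQ=\binom{[k]}{\ell}$ with $\ell$ fixed. Greedy coloring gives $s\le\ell k^{\ell-1}$, and
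we may take $t=k$. So Theorem~\ref{thm:Q} replaces the $2^{\binom k\ell}$ edges of
\cite{Towsner,ACHPS} by $2^{k^{\ell-1+o(1)}}$.
\end{itemize}
\end{remarks}

The main idea is to supplement doubling by a second operation, which rests on the fact that an operator
with nonzero trace is not nilpotent. Doubling deals with one part of $\pi$ at a time, while $O(\log t)$
uses of the new operation deal with a quarter of the remaining parts at once.
Section~\ref{sec:networks} carries out this construction, and Section~\ref{sec:spectral} converts it
into a bound on the spectral norm. Theorems~\ref{thm:main} and~\ref{thm:Q} are proved in
Sections~\ref{sec:main} and~\ref{sec:Q}.

\section{Faithful Networks}\label{sec:networks}

We describe our hypergraphs through their duals, which are edge-colored graphs. To keep the two apart,
the vertices and edges of these graphs are called \emph{nodes} and \emph{links}. Their evaluation is
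the usual contraction of a tensor network, as in the edge coloring models studied by
Szegedy~\cite{Szegedy}.

\begin{definition}
A \emph{$d$-network} is a finite simple bipartite graph $G$, with at least one node, whose links are
properly colored by $[d]$. We write $|G|$ for its number of nodes. An \emph{open slot} is a pair
$(v,c)$ such that no link of color $c$ meets the node $v$. The \emph{defect} of $G$ is the largest
number of open slots at one node, and $G$ is \emph{closed} if its defect is zero.
\end{definition}

\begin{definition}
A \emph{$d$-tensor} is a square-summable function $f:I_1\times\dots\times I_d\to\R$, where the sets
$I_c$ are finite or countably infinite. Let $x$ assign an element of $I_c$ to each link of color $c$ in
a $d$-network $G$, and let $y$ assign an element of $I_c$ to each open slot $(v,c)$. Every node $v$ then
sees a tuple $(x,y)_v\in I_1\times\dots\times I_d$. Put
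\[
 G[f](y)=\sum_x\prod_v f\big((x,y)_v\big).
\]
The network $G$ is \emph{faithful} if $G[f]$ is not identically zero for any nonzero $d$-tensor $f$.
\end{definition}

When $G$ is closed, $G[f]$ is a number. In general, grouping the factors according to the two sides of
$G$ writes $G[f]$ as a product of two matrices with square-summable entries. Hence the sum converges
absolutely and $\norm{G[f]}_2\le\norm{f}_2^{|G|}$. The same is true for $|f|$, which justifies all the
rearrangements below. Infinite index sets are needed for the limit taken in
Section~\ref{sec:spectral}.

Let $\mu(d)$ be the least number of nodes in a closed faithful $d$-network, with the convention
$\mu(0)=1$. The goal of this section is the following bound.

\begin{prop}\label{prop:size}
If $r\ge1$ and $d\le2^r$, then $\mu(d)\le(4r)^{3r^2}$.
\end{prop}

\subsection{Restrictions and products}

\begin{lemma}\label{lem:restrict}
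Every nonempty induced subnetwork $G_0$ of a faithful network $G$ is faithful.
\end{lemma}

\begin{proof}
In $G[f](y)$, sum first over the links of $G_0$. The factors at the nodes of $G_0$ produce a value of
$G_0[f]$, and the other factors do not involve these links. So if $G_0[f]$ vanishes identically, then
so does $G[f]$.
\end{proof}

\begin{lemma}\label{lem:product}
If $G$ is a faithful $d$-network with defect at most $d'$, then $\mu(d)\le|G|\,\mu(d')$.
\end{lemma}

\begin{proof}
The case $d'=0$ is trivial, so let $d'\ge1$ and let $G'$ be a closed faithful $d'$-network. At each
node of $G$, number the open slots with distinct elements of $[d']$. Combine the variables of all slots
numbered $j$ into a single variable, which ranges over a one-point set if there are no such slots. In
this way $G[f]$ becomes a $d'$-tensor.

Take a copy of $G$ for each node $w$ of $G'$, and call its nodes $(v,w)$. For each link $ww'$ of color
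$j$ in $G'$ and each open slot $(v,c)$ of $G$ numbered $j$, join $(v,w)$ to $(v,w')$ by a link of color
$c$. The resulting graph $G''$ is a subgraph of the Cartesian product of $G$ and $G'$, so it is simple
and bipartite. Each node of $G'$ meets exactly one link of each color, so each open slot of each copy
is filled exactly once. Thus $G''$ is a closed $d$-network with $|G||G'|$ nodes. Summing first within
the copies of $G$ gives $G''[f]=G'[G[f]]$, which is nonzero whenever $f\ne0$.
\end{proof}

\subsection{Traces and lattice networks}

We recall the proof of a standard fact.

\begin{lemma}\label{lem:trace}
Let $X$ and $Y$ be real matrices with square-summable entries, indexed by $I\times J$ and $J\times I$.
If $\Tr(XY)\ne0$, then $(XY)^N\ne0$ for every $N\ge1$.
\end{lemma}

\begin{proof}
The operator $T=XY$ on $\ell^2(I)$ is a product of two Hilbert--Schmidt operators, so its trace may be
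computed in any orthonormal basis. Suppose that $T^N=0$. The closed subspaces $K_i=\ker T^i$ increase
from $K_0=\{0\}$ to $K_N=\ell^2(I)$, and $TK_i\subseteq K_{i-1}$. The union of orthonormal bases of the
spaces $K_i\cap K_{i-1}^\perp$ is an orthonormal basis in which all diagonal entries of $T$ vanish.
Hence $\Tr T=0$.
\end{proof}

\begin{definition}
Let $r\ge1$, $1\le d\le2^r$, and $N\ge2$. Choose distinct vectors $\sigma(1),\dots,\sigma(d)\in\{-1,1\}^r$. For
$0\le j\le r$, the bipartite multigraph $B_j$ has left nodes $\{0,2,\dots,2N-2\}^j$ and right nodes
$\{1,3,\dots,2N-1\}^j$. A left node $u$ and a right node $v$ are joined by a link of color $c$ whenever
\[
 v-u=\big(\sigma_1(c),\dots,\sigma_j(c)\big).
\]
In particular, $B_0$ has one node on each side and $d$ parallel links.
\end{definition}

Every $B_j$ is properly colored, and the definition of $B_j[f]$ makes sense even when there are
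parallel links. Since the vectors $\sigma(c)$ are distinct, $B_r$ is simple and is therefore a
$d$-network.

\begin{lemma}\label{lem:lattice}
The network $B_r$ is faithful.
\end{lemma}

\begin{proof}
Fix $f\ne0$. We show by induction on $j$ that $B_j[f]$ is not identically zero. To start,
$B_0[f]=\norm{f}_2^2>0$.

Let $j<r$ and fix $y$ with $B_j[f](y)\ne0$. Call a link of $B_j$ of color $c$ \emph{rising} if
$\sigma_{j+1}(c)=1$, and \emph{falling} otherwise. Write an assignment to the links as $x=(a,b)$, where
$a$ is the part on the falling links and $b$ is the part on the rising links. Define
\[
 X(a,b)=\prod_{u\text{ left}}f\big((x,y)_u\big),\qquad
 Y(b,a)=\prod_{v\text{ right}}f\big((x,y)_v\big).
\]
Each link has exactly one end on each side, so each of $X$ and $Y$ is a product of square-summable
functions of disjoint sets of variables. Hence both are square-summable. Also
$\Tr(XY)=B_j[f](y)\ne0$. By Lemma~\ref{lem:trace}, there are $a_0$ and $a_N$ with
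\begin{equation}\label{eq:unroll}
 (XY)^N(a_0,a_N)=\sum_{a_1,\dots,a_{N-1}}\ \sum_{b_0,\dots,b_{N-1}}\
 \prod_{i=0}^{N-1}X(a_i,b_i)\,Y(b_i,a_{i+1})\ne0 .
\end{equation}

We claim that \eqref{eq:unroll} is a value of $B_{j+1}[f]$. Divide the nodes of $B_{j+1}$ into layers
$0,\dots,2N-1$ according to their last coordinate. Even layers are copies of the left side of $B_j$,
and odd layers are copies of the right side. The links of $B_{j+1}$ consist of
\begin{itemize}
\item a copy of the rising links between layers $2i$ and $2i+1$, for $0\le i\le N-1$, on which we write
the assignment as $b_i$;
\item a copy of the falling links between layers $2i$ and $2i-1$, for $1\le i\le N-1$, on which we
write the assignment as $a_i$.
\end{itemize}
The open slots of $B_{j+1}$ are the copies of the open slots of $B_j$, the left ends of the falling
links in layer $0$, and the right ends of the falling links in layer $2N-1$. Give these the values
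prescribed by $y$, $a_0$, and $a_N$, respectively. Then layer $2i$ contributes the factor $X(a_i,b_i)$
and layer $2i+1$ contributes $Y(b_i,a_{i+1})$. This proves the claim and completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:size}]
Let $1\le d\le2^r$ and take $N=2r$. The network $B_r$ has $2N^r$ nodes. Each color appears on at least
$(N-1)^r\ge(1-r/N)N^r=N^r/2$ links, so there are at least $d|B_r|/4$ links in all.

Repeatedly delete a node of degree less than $d/4$. This cannot remove every node, since it would then
have removed fewer than $d|B_r|/4$ links. What remains is an induced subnetwork with defect at most
$\lfloor3d/4\rfloor$, and it is faithful by Lemmas~\ref{lem:lattice} and~\ref{lem:restrict}.
Lemma~\ref{lem:product} now gives
\[
 \mu(d)\le2(2r)^r\,\mu(\lfloor3d/4\rfloor)\le(4r)^r\,\mu(\lfloor3d/4\rfloor).
\]
Since $(3/4)^{3r}2^r<1$, the argument of $\mu$ reaches zero after at most $3r$ applications of this
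inequality, all with the same $r$.
\end{proof}

The classical doubling also fits into this scheme. A single link is a faithful $d$-network of defect
$d-1$, because the diagonal values of its evaluation are sums of squares which add up to
$\norm{f}_2^2$. Thus $\mu(d)\le2\mu(d-1)$, and iterating this produces the cube. On the other hand, for
$d=16$ and $r=4$ the nodes $\{0,2\}^2\times\{2\}^2$ and $\{1\}^2\times\{1,3\}^2$ induce a copy of
$K_{4,4}$ in $B_4$, so $\mu(16)\le8\mu(12)\le2^{15}$. Hence $\mu(d)\le2^d$ always, and
$\mu(d)\le2^{d-1}$ for $d\ge16$. The hypergraph $D_\pi$ will have $2\mu(t-1)$ edges.

\section{Networks and the Spectral Norm}\label{sec:spectral}

In this section we show that a closed faithful network can take a small value only at tensors of small
spectral norm. The argument is by compactness, in the manner of Regts and Schrijver~\cite{RegtsSchrijver},
and we include the details. The \emph{spectral norm} of a $d$-tensor is
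\[
 \norm{f}=\sup\Big|\sum_xf(x)\,u_1(x_1)\cdots u_d(x_d)\Big|,
\]
where the supremum is over unit vectors $u_c\in\ell^2(I_c)$. Note that $\norm{f}\le\norm{f}_2$.

\begin{lemma}\label{lem:count}
Let $G$ be a closed $d$-network. If $f$ and $g$ are $d$-tensors on the same index sets with
$\norm{f}_2,\norm{g}_2\le1$, then $|G[f]-G[g]|\le|G|\,\norm{f-g}$.
\end{lemma}

\begin{proof}
Replace $f$ by $g$ at one node at a time. It suffices to show that if a possibly different tensor $f_v$
is placed at each node $v$, then for any node $w$ the resulting sum has absolute value at most
$\norm{f_w}\prod_{v\ne w}\norm{f_v}_2$.

Let $v_c$ be the neighbor of $w$ along color $c$. The nodes $v_1,\dots,v_d$ are distinct and lie on the
same side. Let $z_c$ denote the assignment to the other links at $v_c$, and set
\[
 U(z_1,\dots,z_d)=\sum_{x_1,\dots,x_d}f_w(x_1,\dots,x_d)\prod_cf_{v_c}(x_c,z_c).
\]
Then $|U(z)|\le\norm{f_w}\prod_c\norm{f_{v_c}(\cdot,z_c)}_2$, so
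$\norm{U}_2\le\norm{f_w}\prod_c\norm{f_{v_c}}_2$. The whole sum is the inner product of two functions of
the links not meeting $w$. One is $U$ times the remaining tensors on the side of the $v_c$, and the
other is the product of the remaining tensors on the side of $w$. In each, the factors involve disjoint
sets of variables. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{prop}\label{prop:compact}
Let $G$ be a closed faithful $d$-network and let $\varepsilon>0$. There is $\delta>0$ such that every
$d$-tensor $f$ on finite index sets with $\norm{f}_2\le1$ and $\norm{f}\ge\varepsilon$ satisfies
$|G[f]|\ge\delta$.
\end{prop}

\begin{proof}
Otherwise there are such tensors $f_1,f_2,\dots$ with $G[f_i]\to0$. Both norms, and the number
$G[f_i]$, are unchanged by an orthogonal change of basis in any one coordinate. For each $c$, view $f_i$
as a matrix whose rows are indexed by coordinate $c$. By the singular value decomposition, we may choose
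the basis in that coordinate so that the rows are orthogonal and have nonincreasing lengths. Changing
the basis in another coordinate preserves inner products of rows, so this can be arranged for all $c$
at once. After padding with zeros, every index set is $\{1,2,\dots\}$.

The squared lengths of the rows sum to at most $1$. So deleting the first $L$ rows leaves a matrix of
operator norm at most $L^{-1/2}$. Let $P_L$ set all entries outside $[L]^d$ to zero. Split
$f_i-P_Lf_i$ into $d$ tensors according to the first coordinate that exceeds $L$. Each has spectral norm
at most $L^{-1/2}$, and therefore
\[
 \norm{f_i-P_Lf_i}\le dL^{-1/2}.
\]
Pass to a subsequence along which $f_i$ converges entrywise to some $f$. Then $\norm{f}_2\le1$ by
Fatou's lemma, and for every $L$,
\[
 \limsup_{i\to\infty}\norm{f_i-f}\le dL^{-1/2}+\norm{f-P_Lf}_2 .
\]
The right side tends to zero as $L\to\infty$, so $\norm{f_i-f}\to0$. It follows that
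$\norm{f}\ge\varepsilon$, while Lemma~\ref{lem:count} gives $G[f]=\lim G[f_i]=0$. This contradicts the
faithfulness of $G$.
\end{proof}

From now on we use averages instead of sums. For a function $f$ on a product
$\Omega_1\times\dots\times\Omega_d$ of finite sets and a closed $d$-network $G$, define
\[
 \norm{f}_\circ=\sup_{\E u_c^2\le1}\Big|\E_x\,f(x)\prod_cu_c(x_c)\Big|,\qquad
 G^\circ[f]=\E_x\prod_vf(x_v).
\]
All averages are uniform, and in the second formula $x$ is an assignment to the links. If
$\hat f=f/\sqrt{|\Omega_1|\cdots|\Omega_d|}$, then $\norm{\hat f}_2^2=\E f^2$ and
$\norm{\hat f}=\norm{f}_\circ$. Also $G[\hat f]=G^\circ[f]$, because each color appears on $|G|/2$
links. Thus Lemma~\ref{lem:count} and Proposition~\ref{prop:compact} hold for $G^\circ$ and
$\norm{\cdot}_\circ$, for functions with $\E f^2\le1$.

\section{\Pair{} $\Rightarrow$ \Eig}\label{sec:main}

This section defines $F_\pi$ and $D_\pi$ and proves Theorem~\ref{thm:main}. Order the parts of $\pi$ so
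that $k_1$ is a largest one. Let $G$ be a closed faithful $(t-1)$-network with $m=\mu(t-1)$ nodes, and
rename its colors $2,\dots,t$. By Proposition~\ref{prop:size}, $m\le M(t)$.

\begin{definition}
The vertex set of $F_\pi$ is a disjoint union of blocks: one block of size $k_c$ for each link of color
$c$ in $G$, and one \emph{private} block of size $k_1$ for each node. Every node gives an edge of
$F_\pi$, namely the union of its private block and the blocks of the links that meet it. The hypergraph
$D_\pi$ consists of two copies of $F_\pi$ in which corresponding vertices of the private blocks are
identified.
\end{definition}

These hypergraphs have $m$ and $2m$ edges. Since $G$ is simple, two distinct edges of either one share
at most one block. So $F_\pi$, $D_\pi$, and all their subhypergraphs are $\pi$-linear.

We drop the subscript $n$ and put $\Omega_c=V^{k_c}$, so that $h$ is a function on
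$\Omega_1\times\dots\times\Omega_t$. For any function $f$ on this product, and any assignment $y$ of
elements of $\Omega_1$ to the nodes of $G$, let
\[
 \Phi_f(y)=\E_x\prod_vf(y_v,x_v),
\]
where $x$ ranges over the assignments to the links. Only an $O(1/n)$ fraction of the maps from a fixed
set to $V$ fail to be injective. Therefore
\begin{equation}\label{eq:moments}
 \frac{N_{F_\pi}(H)}{n^{v(F_\pi)}}=\E\Phi_h+o(1),\qquad
 \frac{N_{D_\pi}(H)}{n^{v(D_\pi)}}=\E\Phi_h^2+o(1).
\end{equation}
Similarly, \Dev{} says exactly that $\E\Phi_{h-p}^2=o(1)$.

\begin{lemma}\label{lem:Phi}
If $|f|\le1$ and $\E\Phi_f^2=o(1)$, then $\norm{f}_\circ=o(1)$.
\end{lemma}

\begin{proof}
For $u:\Omega_1\to\R$ with $\E u^2\le1$, let
$f_u(x_2,\dots,x_t)=\E_{x_1}u(x_1)f(x_1,\dots,x_t)$. Then $|f_u|\le1$, and by the Cauchy--Schwarz
inequality
\[
 |G^\circ[f_u]|=\Big|\E_y\,\Phi_f(y)\prod_vu(y_v)\Big|\le(\E\Phi_f^2)^{1/2}.
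\]
By Proposition~\ref{prop:compact}, $\norm{f_u}_\circ=o(1)$ uniformly in $u$. Finally,
$\norm{f}_\circ=\sup_u\norm{f_u}_\circ$.
\end{proof}

Let $\bar h=\E_{x_1}h$ be the average of $h$ over its first block, and let $q=\E h$. The next lemma uses
the symmetry of $h$ to pass from the largest block to all the others.

\begin{lemma}\label{lem:symmetry}
We have $\norm{h-q}_\circ\le t\,\norm{h-\bar h}_\circ$.
\end{lemma}

\begin{proof}
Take functions $u_i$ on $\Omega_i$ with $\E u_i^2\le1$, and put
\[
 \alpha_j=\E\Big[h(x)\prod_{i\ge j}u_i(x_i)\Big]\qquad(1\le j\le t+1),
\]
so that $\alpha_{t+1}=q$. For $j\le t$, let $\tilde u_j:\Omega_1\to\R$ apply $u_j$ to the first $k_j$
coordinates of its argument; this is possible because $k_j\le k_1$. If $j\ge2$, exchange these
coordinates with the block $x_j$, which does not change $h$. For every $j\le t$ we obtain
\[
 \alpha_j=\E\Big[h(x)\,\tilde u_j(x_1)\prod_{i>j}u_i(x_i)\Big].
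\]
Replacing $h$ by $\bar h$ on the right gives $(\E u_j)\alpha_{j+1}$. Hence
$|\alpha_j-(\E u_j)\alpha_{j+1}|\le\norm{h-\bar h}_\circ$. As $|\E u_j|\le1$, these inequalities combine
to give
\[
 \Big|\E\Big[(h(x)-q)\prod_iu_i(x_i)\Big]\Big|=\Big|\alpha_1-q\prod_i\E u_i\Big|
 \le t\,\norm{h-\bar h}_\circ.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of \Eig, \Expand, and \Count{} implies that $|E(H)|=p\binom nk+o(n^k)$. For the first, this follows
from
\[
 \big|\lambda_{1,\pi}(H)-k!\,|E(H)|\,n^{-k/2}\big|\le\lambda_{2,\pi}(H).
\]
For the second, take every $S_i$ to be complete, and for the third take $F$ to be one edge. So these
three properties are equivalent by Theorem~\ref{thm:LM}. Clearly \Count{} implies \Pair. It also implies
\Dev: expanding the product and applying \Count{} to each subhypergraph of $D_\pi$ gives
$\E\Phi_{h-p}^2=(p-p)^{2m}+o(1)$.

For the converses it is enough to prove
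\begin{equation}\label{eq:goal}
 \norm{h-p}_\circ=o(1).
\end{equation}
Indeed, \eqref{eq:goal} gives $k!\,|E(H)|/n^k=q+O(1/n)=p+o(1)$. Since
$\norm{\cdot}=n^{k/2}\norm{\cdot}_\circ$, the triangle inequality then yields \Eig. If \Dev{} holds, then
\eqref{eq:goal} is Lemma~\ref{lem:Phi} applied to $h-p$.

Now assume \Pair. By \eqref{eq:moments} and $(\E\Phi_h)^2\le\E\Phi_h^2$, we have
\[
 \E\Phi_h=p^m+o(1)\qquad\text{and}\qquad\Var\Phi_h=o(1).
\]
Let $A_v$ be the operator that averages over $y_v$. This variable occurs in only one factor of the
product defining $\Phi_h$, so
\[
 \Phi_{h-\bar h}=\Big(\prod_v(\mathrm{Id}-A_v)\Big)\Phi_h .
\]
The operators $\mathrm{Id}-A_v$ are commuting orthogonal projections that annihilate constants. Hence
$\E\Phi_{h-\bar h}^2\le\Var\Phi_h=o(1)$. Lemma~\ref{lem:Phi} gives $\norm{h-\bar h}_\circ=o(1)$, and
Lemma~\ref{lem:symmetry} gives $\norm{h-q}_\circ=o(1)$.

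It remains to identify $q$. Regard $\bar h$ as a function on $\Omega_2\times\dots\times\Omega_t$. Then
$\E\Phi_h=G^\circ[\bar h]$, and $\norm{\bar h-q}_\circ\le\norm{h-q}_\circ$ by taking $u_1=1$.
Lemma~\ref{lem:count} shows that $\E\Phi_h=q^m+o(1)$. Therefore $q=p+o(1)$, which proves
\eqref{eq:goal}.
\end{proof}

\section{Small Counts $\Rightarrow$ \DiscQ}\label{sec:Q}

This section proves Theorem~\ref{thm:Q}. Let $\cQ_1,\dots,\cQ_s$ be the given subfamilies, which we may
assume are nonempty. For $f:V^k\to\R$ and a $k$-partite hypergraph $F$, let
$\rho(F,f)=\E_\varphi\prod_{e\in E(F)}f(\varphi(e))$, where $\varphi:V(F)\to V$ is uniformly random and
each edge is ordered by class.

\begin{definition}
Let $D_0$ be a single edge. Given $D_{j-1}$, write $\cQ_j=\{Q_1,\dots,Q_d\}$ and let $G_j$ be a closed
faithful $d$-network with $\mu(d)$ nodes. Take one copy of $D_{j-1}$ for every node of $G_j$. For each
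link of color $c$, identify corresponding vertices of the two copies at its ends in all classes
belonging to $Q_c$. Call the result $D_j$, and put $D_\cQ=D_s$.
\end{definition}

The sets $Q_c$ are disjoint and $G_j$ is simple, so two different copies of $D_{j-1}$ meet only in the
classes of a single $Q_c$. By induction, $D_j$ is $\cQ$-partite and has at most $M(t)^j$ edges.

\begin{lemma}\label{lem:Q}
For every $\varepsilon>0$ there is $\delta>0$, depending only on $\varepsilon$ and the construction of
$D_\cQ$, with the following property. If $|f|\le1$, $|g_Q|\le1$ for all $Q\in\cQ$, and
$|\E_xf(x)\prod_Qg_Q(x_Q)|\ge\varepsilon$, then $|\rho(D_\cQ,f)|\ge\delta$.
\end{lemma}

\begin{proof}
Let $\mathcal R_j=\cQ_{j+1}\cup\dots\cup\cQ_s$. We show by induction on $j$ that
\begin{equation}\label{eq:Qind}
 \Big|\E_{\varphi:V(D_j)\to V}\prod_{e\in E(D_j)}f(\varphi(e))
 \prod_{Q\in\mathcal R_j}g_Q^{(j)}(\varphi)\Big|\ge\varepsilon_j .
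\end{equation}
Here $\varepsilon_j>0$ does not depend on $V$, $f$, or the $g_Q$, and $g_Q^{(j)}$ is a function bounded
by $1$ that depends only on the restriction of $\varphi$ to the classes in $Q$. The case $j=0$ is the
hypothesis, and the case $j=s$ is the conclusion.

Assume \eqref{eq:Qind} for $j-1$, and let $\cQ_j=\{Q_1,\dots,Q_d\}$. Split $\varphi$ into its
restrictions $z_c$ to the classes in $Q_c$ and its restriction $z_0$ to the other classes. Define
\[
 \Theta(z_1,\dots,z_d)=\E_{z_0}\prod_{e\in E(D_{j-1})}f(\varphi(e))
 \prod_{Q\in\mathcal R_j}g_Q^{(j-1)}(\varphi).
\]
Then $|\Theta|\le1$, and the functions $g_{Q_c}^{(j-1)}(z_c)$ show that
$\norm{\Theta}_\circ\ge\varepsilon_{j-1}$. By Proposition~\ref{prop:compact},
$|G_j^\circ[\Theta]|\ge\varepsilon_j$ for some $\varepsilon_j>0$ depending only on $G_j$ and
$\varepsilon_{j-1}$. Expand $G_j^\circ[\Theta]$, using an independent $z_0$ at each node. The result is
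the average in \eqref{eq:Qind}, with $g_Q^{(j)}$ equal to the product of $g_Q^{(j-1)}$ over all the
copies of $D_{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
Suppose that all subhypergraphs of $D_\cQ$ have the stated counts. Expanding the product gives
$\rho(D_\cQ,h-p)=o(1)$, and Lemma~\ref{lem:Q} applied to $h-p$ gives \DiscQ.

The converse is the usual counting argument~\cite{ACHPS}. Assume \DiscQ, and let $F$ be a
$\cQ$-partite hypergraph with at least one edge. In $\rho(F,h-p)$, fix the images of all vertices
outside one edge. The factors from the other edges can then be grouped into functions $g_Q$ bounded by
$1$, so $\rho(F,h-p)=o(1)$. Expanding $h=p+(h-p)$ now gives $\rho(F,h)=p^{e(F)}+o(1)$ for every
$\cQ$-partite $F$.
\end{proof}

\section{A Lower Bound}\label{sec:lower}

Let $m(k)$ be the least $m$ such that, for every $0<p<1$, having the expected count of every linear
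$k$-uniform hypergraph with at most $m$ edges implies \texttt{Eig}[$1+\dots+1$].

\begin{cor}\label{cor:bounds}
For every $k\ge2$, we have $2k\le m(k)\le2M(k)$.
\end{cor}

\begin{proof}
The upper bound is Theorem~\ref{thm:main}. For the lower bound, let $\eta=\min\{p,1-p\}$ and
\[
 w(x)=p+\eta\cos\big(2\pi(x_1+\dots+x_k)/n\big)\qquad(x\in\mathbb Z_n^k).
\]
Include each $k$-subset of $\mathbb Z_n$ in $H_n$ independently, with probability given by $w$. By the
bounded differences inequality, we may choose the $H_n$ so that
$N_F(H_n)/n^{v(F)}=\E_\varphi\prod_ew(\varphi(e))+o(1)$ for every $F$ with fewer than $2k$ edges, and
\begin{equation}\label{eq:cos}
 \E_x\big(h(x)-p\big)\cos\big(2\pi(x_1+\dots+x_k)/n\big)=\eta/2+o(1).
\end{equation}

Let $F$ be linear with fewer than $2k$ edges, and write each cosine as a sum of two exponentials. For
large $n$, the terms of $\E_\varphi\prod_ew(\varphi(e))$ that survive correspond to the maps
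$a:E(F)\to\{-1,0,1\}$ with $\sum_{e\ni v}a(e)=0$ at every vertex $v$. An edge with nonzero sign meets an
edge of the opposite sign at each of its $k$ vertices, and these $k$ edges are distinct by linearity. So
a nonzero $a$ would require at least $k$ edges of each sign. Only $a=0$ remains, and hence
$N_F(H_n)=(p^{e(F)}+o(1))n^{v(F)}$.

The cosine in \eqref{eq:cos} is a signed sum of $2^{k-1}$ products of functions of one variable, each
bounded by $1$. Thus $\norm{h-p}_\circ\ge\eta2^{-k}-o(1)$. As the edge density tends to $p$, the
property \texttt{Eig}[$1+\dots+1$] fails.
\end{proof}

We leave three questions open. The first is whether $m(k)$ is bounded by a polynomial in $k$. The second
is whether a pair of subexponential size exists in which one member is a single edge, as in \Cycle. The
third is to find the optimal dependence of $\delta$ on $\varepsilon$ in Proposition~\ref{prop:compact}:
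for the cube it is polynomial, but our compactness argument gives no explicit rate.

\begin{thebibliography}{99}

\bibitem{ACHPS} E.~Aigner-Horev, D.~Conlon, H.~H\`an, Y.~Person, and M.~Schacht. Quasirandomness in
hypergraphs. \emph{Electron. J. Combin.}, 25(3):P3.34, 2018.

\bibitem{CG} F.~R.~K. Chung and R.~L. Graham. Quasi-random hypergraphs. \emph{Random Structures
Algorithms}, 1:105--124, 1990.

\bibitem{CGW} F.~R.~K. Chung, R.~L. Graham, and R.~M. Wilson. Quasi-random graphs.
\emph{Combinatorica}, 9:345--362, 1989.

\bibitem{CHPS} D.~Conlon, H.~H\`an, Y.~Person, and M.~Schacht. Weak quasi-randomness for uniform
hypergraphs. \emph{Random Structures Algorithms}, 40:1--38, 2012.

\bibitem{FW} J.~Friedman and A.~Wigderson. On the second eigenvalue of hypergraphs.
\emph{Combinatorica}, 15:43--65, 1995.

\bibitem{Han} H.~H\`an. Low discrepancy and spectral gap for directed hypergraphs via spectral
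regularity lemma for tensors. arXiv:2609.37912, 2026.

\bibitem{HKPP} T.~Hubai, D.~Kr\'al', O.~Parczyk, and Y.~Person. More non-bipartite forcing pairs.
arXiv:1906.04089, 2019.

\bibitem{KNRS} Y.~Kohayakawa, B.~Nagle, V.~R\"odl, and M.~Schacht. Weak hypergraph regularity and linear
hypergraphs. \emph{J. Combin. Theory Ser. B}, 100:151--160, 2010.

\bibitem{LM1} J.~Lenz and D.~Mubayi. Eigenvalues and linear quasirandom hypergraphs. \emph{Forum Math.
Sigma}, 3:e2, 2015.

\bibitem{LM2} J.~Lenz and D.~Mubayi. Eigenvalues of non-regular linear quasirandom hypergraphs.
\emph{Discrete Math.}, 340:145--153, 2017.

\bibitem{LL} H.~Li and X.~Liu. Forcing quasirandomness via rooted $F$-densities. arXiv:2608.08679, 2026.

\bibitem{RegtsSchrijver} G.~Regts and A.~Schrijver. Compact orbit spaces in Hilbert spaces and limits of
edge-colouring models. arXiv:1210.2204, 2012.

\bibitem{RS} C.~Reiher and M.~Schacht. Forcing quasirandomness with triangles. \emph{Forum Math. Sigma},
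7:e9, 2019.

\bibitem{Szegedy} B.~Szegedy. Edge coloring models and reflection positivity. \emph{J. Amer. Math. Soc.},
20:969--988, 2007.

\bibitem{Thomason} A.~Thomason. Pseudo-random graphs. In \emph{Random Graphs '85}, pages 307--331.
North-Holland, 1987.

\bibitem{Towsner} H.~Towsner. $\sigma$-algebras for quasirandom hypergraphs. \emph{Random Structures
Algorithms}, 50:114--139, 2017.

\end{thebibliography}
\end{document}
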